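\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pd}{(\mathbb{P}^3)^\vee}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\git}{/\!\!/}
\newcommand{\shTor}{\mathcal{T}\!or}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
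\DeclareMathOperator{\Proj}{Proj}

\title[Rank 6 bundles and cubic surfaces: a short proof]
{A short proof of the Catanese--Tonoli theorem on rank 6 bundles
and cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Catanese and Tonoli described, by means of tensors of type $(3,3,4)$, the
moduli space of simple rank 6 bundles on $\PP^3$ with Chern polynomial
$1+3t+6t^2+4t^3$ and minimal cohomology. We give a short, self-contained
proof of their theorem. Its main step is to split the tensor square of a
determinantal representation of a cubic surface into a symmetric and an
alternating half. This shows at once that the bundles exist and that the
direct construction agrees with the kernel construction applied to the
reversed tensor.
\end{abstract}

\maketitle

\section*{Introduction}

An even set of nodes on a surface in $\PP^3$ can always be cut out by a
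symmetric map of vector bundles (\cite{CC}). In their construction of
sextics with an even set of 56 nodes, Catanese and Tonoli (\cite{CT1}) were
led in this way to bundles of rank 6 with Chern polynomial
$1+3t+6t^2+4t^3$ and with {\bf minimal cohomology}, which means that
\[
\begin{array}{ll}
H^i(\cE)=0 & \text{for } i\geq 1,\\[2pt]
H^i(\cE(-1))=H^i(\cE(-2))=0 & \text{for } i\neq 1,\\[2pt]
H^i(\cE(-3))=H^i(\cE(-4))=0 \quad & \text{for all } i.
\end{array}
\]
The Main Theorem of \cite{CT2} (see also Theorem C of \cite{CT1}) describes
the moduli of these bundles and ties them to cubic surfaces. Our aim is to
prove it in a simpler way. The statement involves three constructions.

Let $U,W,V$ be complex vector spaces of dimensions $3,3,4$. Put
$\PP^3=\Proj(V)$, so that $V=H^0(\cO(1))$, and $\Pd=\Proj(V^\vee)$. Let
$B\in U^\vee\otimes W\otimes V^\vee$.

The {\bf kernel construction} reads $B$ as a map $U\otimes V\to W$. Since
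$\Omega^1(2)\subset V\otimes\cO(1)$ by the Euler sequence, we can set on
$\PP^3$
\[
\cE_B:=\ker\big(U\otimes\Omega^1(2)\xrightarrow{\ B\ } W\otimes\cO(1)\big).
\]

The {\bf direct construction} reads $B$ as a $3\times3$ matrix of linear
forms on $\Pd$, and requires that
\begin{equation}\tag{$*$}\label{star}
\det B\not\equiv0,\quad\text{and $B$ has rank at least 2 at every point of }
\Pd.
\end{equation}
Locally $B$ is then equivalent to $\mathrm{diag}(1,1,f)$, where $f$ is an
equation of the cubic surface $G^*=\{\det B=0\}$. Hence the sheaf $\cG$ in
\begin{equation}\label{G}
0\to U\otimes\cO(-1)\xrightarrow{\ B\ } W\otimes\cO\to\cG\to0
\end{equation}
is invertible on $G^*$. One puts $\tau:=\cG^{\otimes2}(-1)$ and takes an
extension
\[
0\to6\cO\to\cE^*_B\to\tau\to0 .
\]
As in \cite[Lemma 3.6]{CT2}, it is understood that the extension does not
partially split: the six components of its class are linearly independent
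in $\Ext^1(\tau,\cO)$.

The {\bf reversing construction} starts from the contraction
\[
\neg B:\Lambda^2W^\vee\otimes V\to (U\otimes W)^\vee,\qquad
\omega\otimes v\mapsto
\big(u\otimes w\mapsto\omega(B(u\otimes v)\wedge w)\big).
\]
If $\neg B$ is onto, its kernel $U'$ has dimension 3. An orientation of $W$
identifies $\Lambda^2W^\vee$ with $W$, and the inclusion of $U'$ becomes a
tensor $B'\in W\otimes U'^\vee\otimes V$. Read as a map
$\Lambda^2W\otimes V^\vee\to U'^\vee$, it is an input for the kernel
construction on $\Pd$.

\begin{mainthm}[Catanese--Tonoli]
Let $\fM^s(6;3,6,4)$ be the moduli space of simple rank $6$ bundles on
$\PP^3$ with Chern polynomial $1+3t+6t^2+4t^3$, and let $\fA$ be the open
subset where the cohomology is minimal.
\begin{enumerate}
\item $\fA$ is irreducible, has dimension $19$, and is bimeromorphic to an
open subset $\fA^0$ of the G.I.T. quotient of
$\fB:=\PP(U^\vee\otimes W\otimes V^\vee)$ by $SL(W)\times SL(U)$.
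\item For general $[B]\in\fA^0$, the kernel construction gives a bundle
$\cE_B$ on $\PP^3$ and the direct construction gives a bundle $\cE_B^*$ on
$\Pd$. One has $\cE^*_B\cong\cE_{B'}$, and $[B']$ lies in the analogue
$\fA^0_*$ of $\fA^0$ for $\Pd$.
\end{enumerate}
\end{mainthm}

The proof in \cite{CT1,CT2}, the only one we know of, uses Beilinson's
theorem and a study of $\tau$ as a divisor class on a plane blown up in six
points. It relates $B$ to $B'$ by comparing two resolutions of the bundle,
and it finds stable tensors through the Picard group of a smooth cubic.

We need none of these steps. The tensor square of the resolution \eqref{G}
has two homology sheaves, and both are twists of $\tau$. The symmetric half
of the square resolves the first one, and shows that $\tau$ has no
cohomology. The alternating half carries the second one. Its last
differential is the transpose of $\neg B$, so this half is exactly a
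presentation of $\cE_{B'}$ as an extension of $\tau$. This is the content
of section 2. Section 1 treats the kernel construction, using only the
cohomology of line bundles and regularity. Section 3 checks stability and
concludes. We also obtain that $\fA$ is smooth, that the map to the G.I.T.
quotient is holomorphic on all of $\fA$, and that ``general'' can be taken
to mean \eqref{star}.

Several ingredients are borrowed, although we prove them again. From
\cite{CT2} come the recovery of $B$ from $H^1_*(\cE_B)$, the symmetric
resolution of $\tau$, and the uniqueness argument for the extension. The
kernel of the last differential of the alternating half also occurs there:
at the end of section 4 it is the dual of a direct image bundle proposed by
Dolgachev, and it is matched with the kernel construction. Our addition is
to read the direct construction off the same complex. Section 1 follows the
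theory of Steiner bundles (\cite[\S3]{DK}, \cite[Theorem 3.5]{JP}). For the
splitting of the square of a complex see \cite{FST}. The weight computation
in section 3 is the usual one for Kronecker modules
(\cite[Proposition 15]{Dr}, \cite{Ki}), and a thorough study of the G.I.T.
quotient is in \cite{LLSS}.

\section{Bundles with minimal cohomology and the kernel construction}

In this section we show that the bundles with minimal cohomology are given
by $3\times9$ matrices of linear forms. We use Mumford's regularity theorem
(\cite[Lecture 14]{Mu}): if a coherent sheaf $\cD$ on projective space is
$0$-regular, i.e., $H^i(\cD(-i))=0$ for all $i>0$, then it is globally
generated and has no higher cohomology.

\begin{defn}
A tensor $B:U\otimes V\to W$, with kernel $K$, is {\bf admissible} if $B$
and the multiplication map $K\otimes V\to U\otimes S^2V$ are both onto.
\end{defn}

This is an open condition. By definition $\cE_B$ is the intersection of
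$K\otimes\cO(1)$ with the kernel of the Euler map
$U\otimes V\otimes\cO(1)\to U\otimes\cO(2)$. Since $\cO(2)$ is globally
generated, an admissible $B$ therefore gives an exact sequence
\begin{equation}\label{steiner}
0\to\cE_B\to K\otimes\cO(1)\to U\otimes\cO(2)\to0,\qquad \dim K=9 .
\end{equation}

\begin{lem}\label{kernel}
The rank $6$ bundles with Chern polynomial $1+3t+6t^2+4t^3$ and minimal
cohomology are, up to isomorphism, the $\cE_B$ with $B$ admissible.
For such a tensor:
\begin{enumerate}
\item[(a)] $B$ is isomorphic to the multiplication map
\[H^1(\cE_B(-2))\otimes V\to H^1(\cE_B(-1));\]
\item[(b)] $\End(\cE_B)\cong\{g\in\End(U)\mid (g\otimes1)K\subset K\}$;
\item[(c)] $\Ext^2(\cE_B,\cE_B)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ be admissible. By \eqref{steiner}, $\cE_B$ is a rank 6 bundle with
Chern polynomial $(1+t)^9(1+2t)^{-3}\equiv1+3t+6t^2+4t^3 \pmod{t^4}$. For
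$j\geq-4$ its twist $\cE_B(j)$ has only $H^0$ and $H^1$, which are the
kernel and the cokernel of
\[
K\otimes S^{j+1}V\to U\otimes S^{j+2}V .
\]
For $j=-4,-3$ this map is $0\to0$, for $j=-2$ it is $0\to U$, for $j=-1$ it
is the inclusion $K\subset U\otimes V$, and for $j=0$ it is onto. So the
cohomology is minimal, and (a) holds.

Since $\Hom(\cO(2),\cO(1))=\Ext^1(\cO(2),\cO(1))=0$, an endomorphism of
$\cE_B$ extends uniquely to an endomorphism of the sequence
\eqref{steiner}. This gives (b). For (c), apply $\Hom(-,\cE_B)$ to
\eqref{steiner} and use $H^2(\cE_B(-1))=H^3(\cE_B(-2))=0$.

Conversely, let $\cE$ have the given rank and Chern polynomial, and minimal
cohomology. Then $\cD:=\cE^\vee(1)$ is $0$-regular, because $H^i(\cD(-i))$
is dual to $H^{3-i}(\cE(i-5))$. Its Chern character is that of
$9\cO-3\cO(-1)$, so $c_1(\cD)=3$ and $h^0(\cD)=\chi(\cD)=9$. Evaluation of
sections gives an exact sequence
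\[
0\to\cN\to9\cO\to\cD\to0
\]
with $H^1(\cN)=0$. Moreover $H^{i+1}(\cN(-i))\cong H^i(\cD(-i))=0$ for
$i=1,2$. Thus $\cN(1)$ is $0$-regular, hence globally generated, of rank 3
and with $c_1=0$. Three sections which are independent at one point have a
nonzero constant as determinant, so $\cN(1)$ is trivial. Dualizing and
twisting, we get
\[
0\to\cE\to9\cO(1)\to U\otimes\cO(2)\to0 .
\]
The last map comes from a linear map $\CC^9\to U\otimes V$, which is
injective because $H^0(\cE(-1))=0$. Let $B$ be the projection onto its
cokernel. Then $\cE\cong\cE_B$, and $B$ is admissible because $H^1(\cE)=0$.
\end{proof}

\section{The square of a determinantal representation and the direct
construction}

In this section we work on $\Pd$, and we show that admissible tensors exist.
Note first that \eqref{star} defines a nonempty open set of tensors. Indeed,
the matrices of rank 1 form a subvariety of dimension 4 of
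$\PP(\Hom(U,W))=\PP^8$. A general 3-plane misses it, and is not contained in
the hypersurface of singular matrices.

\begin{prop}\label{square}
Let $B$ satisfy \eqref{star}. Then $\neg B$ is onto, $B'$ is admissible, and
there is an exact sequence
\begin{equation}\label{ext}
0\to S^2U\otimes\cO\to\cE_{B'}\to\tau\to0
\end{equation}
with $S^2U=H^0(\cE_{B'})$. The sheaf $\cE^*_B$ exists, is unique up to
isomorphism, and is isomorphic to the bundle $\cE_{B'}$.
\end{prop}

\begin{proof}
Let $\cC$ be the complex $U\otimes\cO(-1)\to W\otimes\cO$, placed in
homological degrees 1 and 0. It resolves $\cG$, so the homology sheaves of
$\cC\otimes\cC$ are $\cH_i=\shTor_i^{\cO}(\cG,\cG)$, and $\cH_2=0$. The
resolution $\cO(-3)\to\cO$ of $\cO_{G^*}$ gives
$\shTor_1^{\cO}(\cG,\cO_{G^*})=\cG(-3)$. Since $\cG$ is flat over
$\cO_{G^*}$, we find
\[
\cH_0=\cG^{\otimes2}=\tau(1),\qquad
\cH_1\cong\shTor_1^{\cO}(\cG,\cO_{G^*})\otimes\cG=\tau(-2).
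\]

The involution $x\otimes y\mapsto(-1)^{\deg x\deg y}\,y\otimes x$ splits
$\cC\otimes\cC$ into an invariant and an anti-invariant subcomplex. We claim
that it acts as $+1$ on $\cH_0$ and as $-1$ on $\cH_1$. This is a local
question. Locally $B$ is $\mathrm{diag}(1,1,f)$, so after dropping a split
exact summand we may replace $\cC$ by $\cO e_1\to\cO e_0$,
$e_1\mapsto fe_0$. The cycles of degrees 0 and 1 of the square are then
generated by $e_0\otimes e_0$ and by $e_1\otimes e_0-e_0\otimes e_1$, which
proves the claim.

Therefore the invariant half, twisted by $\cO(-1)$, is a resolution
\[
0\to\Lambda^2U\otimes\cO(-3)\to U\otimes W\otimes\cO(-2)\to
S^2W\otimes\cO(-1)\to\tau\to0 .
\]
It shows that $H^i(\tau)=0$ for all $i$, and that $H^0(\tau(-1))=0$. The
anti-invariant half, twisted by $\cO(2)$, is a complex
\[
0\to S^2U\otimes\cO\to U\otimes W\otimes\cO(1)\xrightarrow{\ d\ }
\Lambda^2W\otimes\cO(2)\to0
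\]
whose only homology is $\tau$, in the middle. So $d$ is onto, and
$\cF:=\ker d$ is an extension
\[
0\to S^2U\otimes\cO\to\cF\to\tau\to0 .
\]
It follows that $H^0(\cF(-1))=0$, $H^1(\cF)=0$ and $H^0(\cF)=S^2U$.

Now $d$ comes from the linear map
\[
U\otimes W\to\Lambda^2W\otimes V^\vee,\qquad u\otimes w\mapsto B(u)\wedge w,
\]
which is the transpose of $\neg B$. Its kernel is $H^0(\cF(-1))=0$, so
$\neg B$ is onto. Its image is the annihilator of $U'$, that is, the kernel
of $B':\Lambda^2W\otimes V^\vee\to U'^\vee$. Hence $\cF=\cE_{B'}$, and
$H^1(\cF)=0$ says that the surjection $B'$ is admissible. This proves
\eqref{ext}.

By Lemma \ref{kernel} and Serre duality, $\cF^\vee$ has no cohomology. So
the coboundary map $(S^2U)^\vee\to\Ext^1(\tau,\cO)$ of \eqref{ext} is
bijective: the six components of the class of \eqref{ext} form a basis of
$\Ext^1(\tau,\cO)$. Thus \eqref{ext} does not partially split. Any other
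such extension corresponds to another basis, and so differs from
\eqref{ext} by an automorphism of $6\cO$.
\end{proof}

\section{Stable tensors and the moduli space}

In this section we compare $\fA$ with the quotient
$\pi:\fB^{ss}\to\fB\git\Gamma$, where $\Gamma:=SL(W)\times SL(U)$. We use
the following general facts.

\begin{enumerate}
\item[(I)] (\cite[Theorem 2.1]{MFK}) A point $B\in\fB$ is semistable
(resp.\ stable) if and only if, for every nontrivial one-parameter subgroup
of $\Gamma$, the least weight of a nonzero component of $B$ is $\leq0$
(resp.\ $<0$).
\item[(II)] (\cite[Theorem 1.10]{MFK}, \cite{Lu}) Stable points have finite
stabilizers. They form the preimage of an open subset of $\fB\git\Gamma$,
over which $\pi$ is a geometric quotient. Where moreover
$PGL(W)\times PGL(U)$ acts freely, $\pi$ is a holomorphic principal bundle
over a smooth base.
\item[(III)] (\cite{KO}) The moduli space of simple bundles is a complex
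space, possibly non-Hausdorff. Holomorphic families induce holomorphic maps
to it. Near $[\cE]$ it is the base of the universal deformation of $\cE$; in
particular it is smooth at $[\cE]$ if $\Ext^2(\cE,\cE)=0$.
\end{enumerate}

\begin{lem}\label{stable}
Let $B$ be admissible.
\begin{enumerate}
\item[(a)] If $\cE_B$ is simple, then $B$ is semistable.
\item[(b)] If $H^0(\cE_B)\otimes\cO\to\cE_B$ is injective, then $B$ is
stable.
\item[(c)] If $B$ is stable, then $\cE_B$ is simple, and $B\in\fB$ has
trivial stabilizer in $PGL(W)\times PGL(U)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $U_2\subset U$ has dimension 2, then $B(U_2\otimes V)=W$. Indeed, by
\eqref{steiner} the image of $K$ in $(U/U_2)\otimes V\cong V$ is a space of
linear forms without common zeros, so it is all of $V$. This means that
$K+U_2\otimes V=U\otimes V$.

Next let $0\neq u\in U$. In case (a) we have $\dim B(u\otimes V)\geq1$.
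Otherwise $u\otimes V\subset K$, and by Lemma \ref{kernel}(b) a projection
of $U$ onto $\CC u$ gives a nonscalar endomorphism of $\cE_B$. In case (b)
we have $\dim B(u\otimes V)\geq2$. Otherwise $K$ contains
$u\otimes\langle x,y,z\rangle$ for three independent linear forms, and
$\cE_B$ contains the kernel of $(x,y,z):3\cO(1)\to\cO(2)$. This sheaf has
rank 2, but the Koszul relations are three linearly independent sections of
it, against the hypothesis.

Take a nontrivial one-parameter subgroup of $\Gamma$. Let it act on bases
$(u_i)$ of $U$ and $(w_j)$ of $W$ with weights $a_1\geq a_2\geq a_3$ and
$b_1\geq b_2\geq b_3$, where $\sum a_i=\sum b_j=0$. The matrix entry
$B_{ji}$ has weight $b_j-a_i$. Let $m$ be the least weight of a nonzero
entry. If $\dim B(\langle u_1,\dots,u_k\rangle\otimes V)\geq l$, then some
$B_{ji}$ with $i\leq k$ and $j\geq l$ is nonzero, so $m\leq b_l-a_k$.
Therefore
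\begin{align*}
3m&\leq(b_1-a_1)+(b_2-a_2)+(b_3-a_3)=0 &&\text{in case (a)},\\
2m&\leq(b_2-a_1)+(b_3-a_2)=a_3-b_1<0 &&\text{in case (b)},
\end{align*}
and (I) applies.

For (c), a pair $(h,g)\in GL(W)\times GL(U)$ fixes $B\in\fB$ exactly when
$g\otimes1$ preserves $K$ and $h$ is proportional to the map induced on
$W=(U\otimes V)/K$. By Lemma \ref{kernel}(b), the stabilizer in
$PGL(W)\times PGL(U)$ is thus $\End(\cE_B)^\times/\CC^*$. It is finite, and
its dimension is $\dim\End(\cE_B)-1$. Hence $\End(\cE_B)=\CC$ and the
stabilizer is trivial.
\end{proof}

Let $\fB^0\subset\fB$ be the open set of stable admissible tensors, and put
$\fA^0:=\pi(\fB^0)$. By (II), $\fA^0$ is open and $\pi^{-1}(\fA^0)=\fB^0$.
Define $\fA^0_*$ in the same way, with $V^\vee$ in place of $V$. We can now
prove the theorem in the following precise form.

\begin{mainthm}
\leavevmode
\begin{enumerate}
\item $\fA$ is smooth and irreducible of dimension $19$. The rule
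$[\cE_B]\mapsto[B]$ defines a holomorphic map $\mu:\fA\to\fB\git\Gamma$. The
open set $\mu^{-1}(\fA^0)$ is dense, has analytic complement, and is mapped
biholomorphically onto $\fA^0$.
\item If $[B]$ lies in the dense open subset of $\fA^0$ defined by
\eqref{star}, then $\cE_B$ and $\cE^*_B$ are vector bundles,
$\cE^*_B\cong\cE_{B'}$, and $[B']\in\fA^0_*$.
\end{enumerate}
\end{mainthm}

\begin{proof}
Let $B$ be any tensor satisfying \eqref{star}. By Proposition \ref{square},
$B'$ is admissible and $\cE^*_B\cong\cE_{B'}$. By \eqref{ext} and Lemma
\ref{stable}(b), $B'$ is stable, so $[B']\in\fA^0_*$. Exchanging $V$ and
$V^\vee$, we see in particular that $\fB^0\neq\emptyset$. Since $\cE_B$ is a
bundle for every admissible $B$, part (2) follows.

Let $\fB^1\subset\fB$ be the set of admissible tensors with $\cE_B$ simple.
It is Zariski open by Lemma \ref{kernel}(b), and
$\fB^0\subset\fB^1\subset\fB^{ss}$ by Lemma \ref{stable}. The sequences
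\eqref{steiner} form a family over $\fB^1$. They give a $\Gamma$-invariant
holomorphic map
\[
\kappa:\fB^1\to\fA,\qquad B\mapsto[\cE_B],
\]
which is onto by Lemma \ref{kernel}. So $\fA$ is nonempty and connected. It
is smooth by Lemma \ref{kernel}(c), hence irreducible.

In a local universal family over $\fA$, the spaces $H^1(\cE(-2))$ and
$H^1(\cE(-1))$ have constant dimension 3. As the base is smooth, they form
holomorphic vector bundles, by Grauert's base change theorem. In local
frames, their multiplication tensor is a holomorphic map to $\fB^1$, by
Lemma \ref{kernel}(a). Its composition with $\pi$ does not depend on the
frames. We obtain a holomorphic map $\mu$ with $\mu\circ\kappa=\pi$.

The set $\mu^{-1}(\fA^0)$ is open with analytic complement. It equals
$\kappa(\fB^0)$, so it is dense. By (II) and Lemma \ref{stable}(c),
$\fB^0\to\fA^0$ is a principal bundle with group $PGL(W)\times PGL(U)$.
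Hence $\kappa$ descends to a holomorphic map $\fA^0\to\mu^{-1}(\fA^0)$,
which is inverse to $\mu$. Finally $\dim\fA=\dim\fA^0=35-16=19$.
\end{proof}

\begin{rem}
The open set chosen in the proof in \cite{CT2} is the part of our $\fA^0$
where the ``second assumption'' holds: the evaluation map $6\cO\to\cE_B$ is
injective, and its cokernel is invertible on the cubic surface defined by
its determinant. By \eqref{ext}, the reversed tensor $B'$ satisfies this
assumption whenever $B$ satisfies \eqref{star}. So the smaller open sets are
nonempty, the one for $\Pd$ contains $[B']$, and the theorem holds for that
choice as well.
\end{rem}

\end{document}
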